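\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\uT}{\underline{\Theta}}
\newcommand{\uL}{\underline{L}}

\title{Exact waves on the $\Delta$-string and its critical length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waves on the gravitational flux tube of 5D Kaluza-Klein theory (the
$\Delta$-string) are considered with their full back reaction. We ask when a
segment of the string can contain a wave while the rest stays undisturbed. It
is shown that there is a critical length, equal to $2\ln(1+\sqrt2)$ radii of
the cross section. On a shorter segment every small vacuum deformation is
trivial. On a longer one every linear wave packet can be completed to an exact
vacuum solution. No symmetry is assumed. For small deformations independent of
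the 5th coordinate no length is sufficient. As applications we obtain exact
solutions in which an electromagnetic pulse crosses any given length of the
string, and vacuum data for a $\Delta$-string attached to two Universes.
\end{abstract}

\section{Introduction}

Any piece of an ordinary string can be set in motion while the rest remains at
rest. For a string made of the gravitational field this is far from evident. A
wave carries energy, the energy focuses the tube, and the Einstein constraints
make this felt outside the wave. A solution of the linearized equations
therefore need not approximate any exact solution with the same ends.

The $\Delta$-string of Ref.~\cite{dzh} is a flux tube solution \cite{ds} of the
5D vacuum equations. In Ref.~\cite{dzh} it was found that an angle-averaged
electromagnetic potential obeys the 2D wave equation on it. The metric and the
scalar field were frozen, and the back reaction was left open. In this paper we
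solve the problem for the nonlinear equations. The answer depends on whether the
perturbed segment is longer than
\begin{equation}
 L_*=2\ln(1+\sqrt2)\,\sqrt{a_0},
\end{equation}
where $\sqrt{a_0}$ is the radius of the cross section. Below $L_*$ there are no
small localized waves (Theorem~\ref{t1}). Above $L_*$ every linear wave packet
is realized, together with compensating waves which have momentum along the 5th
dimension (Theorem~\ref{t2}).

Let us note the related work. Ref.~\cite{dzh2} perturbs the 4D metric of the
tube but freezes the other fields. The tube is also the near-horizon geometry of
extremal Kaluza-Klein and Myers-Perry black holes \cite{kl}. In this form its
linear perturbations were decoupled by Durkee and Reall \cite{dr}, and Hollands
and Ishibashi \cite{hi} studied the canonical energy of such geometries. Beyond
the linear level it is known that excitations destroy the $AdS_2\times S^2$
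asymptotics \cite{mms,gg}, and there are second order arguments against dynamics
in the extremal Kerr throat \cite{ahmr,drs}. As far as we know, neither the
critical length nor the rigidity below it has been obtained before. For
Theorem~\ref{t2} we borrow two ideas: an ergoregion admits waves of negative
energy \cite{fr,drs}, and rapidly oscillating waves can remove the obstructions
to gluing \cite{cr}.

\section{Gravitational flux tube}

We put $a_0=1$ and use the signature $(-++++)$. The infinite tube is
\begin{equation}
 ds^2=-\cosh^2x\,dt^2+dx^2+\sigma_1^2+\sigma_2^2+2(\sigma_3+\sinh x\,dt)^2 ,
 \label{tube}
\end{equation}
here $\sigma_a$ are the left-invariant forms on $S^3$,
$\sigma_1^2+\sigma_2^2=d\theta^2+\sin^2\theta\,d\varphi^2$,
$\sigma_3=d\chi+\cos\theta\,d\varphi$, and $\chi$ has period $4\pi$. We write
$Z=\partial_\chi$ and $\tan y=\sinh x$. The vector $\partial_t$ is timelike
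exactly for
\[
 |x|<\ell_*=\ln(1+\sqrt2),\qquad \sinh\ell_*=1 .
\]
The initial data $D_0=(g_0,K_0)$ at $t=0$ are
\begin{equation}
 g_0=dx^2+\gamma_0,\quad \gamma_0=\sigma_1^2+\sigma_2^2+2\sigma_3^2,\quad
 K_0=-(dx\otimes\sigma_3+\sigma_3\otimes dx).
\end{equation}
They are invariant under shifts of $x$ and under the reflection
$(x,\chi,\varphi)\to-(x,\chi,\varphi)$. We denote the segment $|x|<\ell$ by
$\Sigma_\ell$. Data are called \emph{trivial} if locally they are induced on a
spacelike hypersurface of \eqref{tube}.

At first we find an electromagnetic wave for which nothing is frozen. For the
$\chi$-independent metric
$e^{-\phi}g_{\mu\nu}dx^\mu dx^\nu+2e^{2\phi}(d\chi+A)^2$ the vacuum equations
are
\begin{equation}
\begin{gathered}
 R_{\mu\nu}=\tfrac32\partial_\mu\phi\,\partial_\nu\phi
 +e^{3\phi}\left(F_{\mu\rho}F_\nu{}^\rho-\tfrac14g_{\mu\nu}F^2\right),\\
 \nabla_\nu(e^{3\phi}F^{\mu\nu})=0,\qquad \Box\phi=\tfrac12e^{3\phi}F^2 .
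\end{gathered}
\label{kk}
\end{equation}
On the tube $\phi=0$, $g$ is $AdS_2\times S^2$, and $F$ is the sum of the area
forms $\epsilon_{ab}$ and $\epsilon_{ij}$ of the two factors. Let $Y$ be a
quadrupole harmonic, $\Delta_{S^2}Y=-6Y$, and let
\begin{equation}
 \partial_t^2f-\partial_y^2f=0 ,
\end{equation}
which is the wave equation of Ref.~\cite{dzh}. With $f_a=\partial_af$,
$Y_i=\partial_iY$, $p_a=\epsilon_a{}^bf_b$ and $\eta_i=\epsilon_i{}^jY_j$ we put
\begin{equation}
 \delta A_i=-\tfrac12f\eta_i,\quad \delta A_a=-Yp_a,\quad
 \delta\phi=fY,\quad \delta g_{ai}=\tfrac12p_a\eta_i .
 \label{wave}
\end{equation}
Then $\delta F_{ab}=0$, $\delta F_{ij}=-3fY\epsilon_{ij}$ and
$\delta F_{ai}=p_aY_i-\frac12f_a\eta_i$. Both sides of the linearized scalar
equation equal $-6fY$. The nonzero components of $\delta(e^{3\phi}F^{\mu\nu})$
are $3fY\epsilon^{ab}$ and $\frac12p^aY^i-f^a\eta^i$, and the divergence
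vanishes. Both sides of the linearized Einstein equation equal
$\frac32p_a\eta_i$ for the components $ai$ and zero for the others. Thus
\eqref{wave} solves the whole linearized system.

We need two facts about the curvature. Take $f$ constant and an orthonormal
frame $e_0,e_x,e_1,e_2,e_3$ with $e_3$ along $Z$. To first order in $\phi=fY$
the Kaluza-Klein formulae give the sectional curvatures
\[
 k_{12}=-\tfrac12+\phi,\quad k_{0x}=\tfrac12+5\phi,\quad
 k_{03}=k_{x3}=-\tfrac12-2\phi,\quad k_{13}+k_{23}=1+4\phi ,
\]
and $|R_{0x12}|=2|R_{01x2}|=2|R_{02x1}|=1+\phi$. At $\phi=0$ we have
$k_{13}=k_{23}$ and the remaining components vanish. The first consequence is
\begin{equation}
 R_{ABCD}R^{ABCD}=-6+24fY .
 \label{kre}
\end{equation}
This holds for every wave \eqref{wave}, since an invariant differential operator
on scalars on $AdS_2$ is a polynomial in $\Box$. So the wave is not a gauge
transformation.

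Secondly, on the tube $R_{ACDE}R_B{}^{CDE}$ has the eigenvalue $2$ along $Z$ and
$-2$ orthogonally to it. A local isometry therefore preserves $\pm Z$ and the
exterior derivative of its dual form. The isotropy algebra lies in
$so(1,1)\oplus so(2)$, and there are at most 7 Killing vectors. They form
$\mathcal K=sl(2,\mathbb R)\oplus su(2)\oplus u(1)$ and commute with $Z$. At
$t=0$, with $n$ the unit normal and $W\in su(2)$ right-invariant, they are
\begin{equation}
 \xi=Nn+c_3\partial_x+vZ+W,\quad N=c_1\cosh x+c_2\sinh x,\quad v=N'+c_4 .
 \label{kid}
\end{equation}

\section{Short $\Delta$-string}

\begin{theorem}\label{t1}
Let $\ell<\ell_*$. Smooth vacuum data which equal $D_0$ outside $\Sigma_\ell$
and are sufficiently close to $D_0$ in $C^s$, for a fixed large $s$, are
trivial. For data invariant under $Z$ this is true for every $\ell$, with the
required closeness depending on $\ell$.
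\end{theorem}

Our strategy is to send two light fronts inwards from the ends of the segment,
and to compute in two ways the expansions of the sphere where they meet.

\subsection{The two light fronts}

Increase $\ell$ slightly, so that the data equal $D_0$ near $x=\pm\ell$. By
Cauchy stability the development is close to \eqref{tube} in a neighbourhood of
the diamond $|t|+|y|\le\arctan\sinh\ell$. Hence the future null hypersurfaces
issuing inwards from the spheres $x=\pm\ell$ are smooth up to their
intersection $S\simeq S^3$. We describe the right one. The left one is treated
identically after the reflection.

Let $L=\partial_\lambda$ be the affine generator, with the points of the
sections $\lambda=const$ labelled by generators. Let $\gamma$ be the metric of a
section, $R$ its scalar curvature, and $\uL$ its second null normal, with
$L\cdot\uL=-1$. The expansions along $L,\uL$ are $\Theta,\uT$, the shear of $L$
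is $B$, and $X=-\uL\cdot\nabla L$ is the normal connection. With a prime for
$\partial_\lambda$, the vacuum equations imply
\begin{align}
 \Theta'+\tfrac13\Theta^2&=-|B|^2, \label{ray}\\
 X'+\Theta X&=-\dv B+\tfrac23d\Theta, \label{dam}\\
 \uT'+\Theta\uT&=\dv X+|X|^2-\tfrac12R . \label{cross}
\end{align}
These are the standard null structure equations (see \cite{gj}; only the factors
$\frac13,\frac23$ depend on the dimension).

In the tube we may take $\lambda=\sinh\ell-\sinh x$. Then $X=\sigma_3$, and the
two generators have scalar product $-2$ on $S$. In the perturbed metric start
with the same $L$ at $x=\ell$. The generators reach $S$ at the parameter
$be^\rho$, where the function $\rho$ on $S^3$ has zero mean and the constant $b$
is close to $\sinh\ell$. Replace $L$ by $e^\rho L$. Now $S$ is $\lambda=b$, and
\[
 \gamma=\gamma_0,\quad \Theta=\uT=0,\quad X=\sigma_3+d\rho
 \qquad\text{at }\lambda=0 .
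\]
We write $\gamma=e^{2\alpha}\gamma_0e^h$ with $h$ symmetric and traceless, and
$e^{3\alpha}X=\sigma_3+u$. The area element is $dA=e^{3\alpha}dA_0$, and
$\Theta=3\alpha'$, $B=\frac12e^{-h}(e^h)'$. Let $\delta$ be a small bound for
the $C^3$ norms of $h,\alpha,\rho$. Derivatives of these fields and of $u$,
and the $L^2(S^3)$ products $\langle\,,\rangle$, refer to $\gamma_0$. Put
\[
 \mathcal N=\int_0^b\left(\|h\|^2+\|\nabla h\|^2+\|h'\|^2+\|d\rho\|^2\right)
 d\lambda .
\]
The sign $\approx$ means equality up to $O(\delta\mathcal N)$, or, for functions
of $\lambda$, up to an error of this size in $L^1(0,b)$.

Eq.~\eqref{ray} gives, on each generator,
\begin{equation}
 |\alpha|+|\alpha'|\le C\!\int_0^b|h'|^2d\lambda,\qquad
 |\nabla\alpha|+|\nabla\alpha'|\le C\delta\!\int_0^b|h'|\,d\lambda ,
 \label{al}
\end{equation}
and after integration
\begin{equation}
 3\!\int\!\alpha\,dA_0\approx-\frac14\int_0^\lambda(\lambda-\tilde\lambda)
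 \|h'\|^2d\tilde\lambda,\qquad
 \int_S\Theta\,dA\approx-\frac14\int_0^b\|h'\|^2d\lambda .
 \label{area}
\end{equation}
Eq.~\eqref{dam} says that $u'$ differs from $-\frac12\dv h'$ by
$O(\delta)(|h|+|h'|+\int|h'|d\lambda)$. Therefore
\begin{equation}
 \|u-d\rho+\tfrac12\dv h\|\le C\delta\sqrt{\mathcal N}.
 \label{u}
\end{equation}
The quantity $J=\int u(Z)\,dA_0$ is needed more accurately. It vanishes at
$\lambda=0$. Contracting \eqref{dam} with $Z$ and integrating by parts we have
\begin{equation}
 J'=\int\left(\tfrac12B\cdot\Lie_Z\gamma-\tfrac23\Theta\dv_\gamma Z\right)dA
 \approx\tfrac14\langle h',\Lie_Zh\rangle .
 \label{J}
\end{equation}

Now fix $0<\mu<1$ and consider $I(\lambda)=\int[1+(1-\mu)\rho]\,\uT\,dA$. By
\eqref{cross},
\begin{equation}
 I'=\int\left(|X|^2-\tfrac12R\right)dA
 +(1-\mu)\int\left[\rho\left(|X|^2-\tfrac12R\right)-X\cdot d\rho\right]dA .
 \label{I}
\end{equation}
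The metric $\gamma_0$ has sectional curvatures $-\frac12$ in the plane $12$ and
$\frac12$ in the planes $13$, $23$. Its Ricci tensor is $e_3\otimes e_3$, and
$|\sigma_3|^2=\frac12$. With $A_0$ its volume, the expansions to second order
are
\begin{align}
 \int|X|^2dA&\approx\tfrac12A_0+J+\int\Big[-\tfrac52\alpha-\tfrac12h_{33}+|u|^2
 \nonumber\\
 &\hspace{9em}-\sqrt2\,h_{3i}u_i+\tfrac14h_{3i}h_{3i}\Big]dA_0,\\
 \int R\,dA&\approx A_0+\int\Big[\alpha-h_{33}-\tfrac14|\nabla h|^2
 +\tfrac12|\dv h|^2\nonumber\\
 &\hspace{9em}+\tfrac12R_{ikjl}h_{ij}h_{kl}\Big]dA_0 .
 \label{EH}
\end{align}
Here $R_{ikjl}$ is the curvature of $\gamma_0$, with $R_{1212}=-\frac12$. After
an integration by parts each discarded term is either at least cubic in
$h,\nabla h,u$, or is a product of $\alpha$ or $\nabla\alpha$ with another small
factor. By \eqref{al} and \eqref{u} it is $O(\delta\mathcal N)$.

In the second integral of \eqref{I} the first order is enough:
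$R=1+\dv\dv h-h_{33}$ and $|X|^2=\frac12+u(Z)-\frac12h_{33}$. The remainders are
estimated in the same way, with $\nabla^2h$ bounded by $\delta$. Using
\eqref{u} and $\int Z\rho\,dA_0=\int\rho Z\rho\,dA_0=0$, we find that this
integral is
\[
 \approx-\|d\rho\|^2+\langle d\rho,V\rangle,\qquad
 V_i=(\dv h)_i+\sqrt2\,h_{3i}.
\]
Substitution of \eqref{u} into the first integral produces the same
$\rho$-terms with the opposite sign. The terms $h_{33}$ and $|\dv h|^2$ cancel,
and we obtain
\begin{equation}
 I'\approx-3\!\int\!\alpha\,dA_0+J+\tfrac18\langle h,Mh\rangle
 +\mu\left(\|d\rho\|^2-\langle d\rho,V\rangle\right),
 \label{I2}
\end{equation}
where the symmetric operator $M$ is defined by
\begin{equation}
 \langle h,Mh\rangle=\!\int\!\Big[|\nabla h|^2+4\sqrt2\,h_{3i}(\dv h)_i
 +2h_{3i}h_{3i}-2R_{ikjl}h_{ij}h_{kl}\Big]dA_0 .
 \label{M}
\end{equation}

We integrate \eqref{I2} from $I(0)=0$ with the help of \eqref{area} and
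\eqref{J}. This is the first computation of $I(b)$. On the other hand, on $S$
the vector $\uL$ is $\frac12+O(\delta)$ times the generator of the other front.
By \eqref{al} and \eqref{area}, $I(b)$ equals $-\frac18\int\|h'\|^2d\lambda$
taken on that front, up to $\delta$ times its $\mathcal N$. Adding the two
resulting relations for the right and left fronts, we have
\begin{equation}
 \sum_{\rm fronts}\Big\{G(h)+8\mu\!\int_0^b\!
 \left(\|d\rho\|^2-\langle d\rho,V\rangle\right)d\lambda\Big\}
 =O(\delta)\sum_{\rm fronts}\mathcal N ,
 \label{main}
\end{equation}
\begin{equation}
 G(h)=\int_0^b\Big[(1+z^2)\|h'\|^2+2z\langle h',\Lie_Zh\rangle
 +\langle h,Mh\rangle\Big]d\lambda,\qquad z=b-\lambda .
 \label{G}
\end{equation}

\subsection{Positivity of $G$}

Let $E_a$ be dual to $\sigma_a$, so that $[E_1,E_2]=E_3=Z$ cyclically, and take
$e_1=E_1$, $e_2=E_2$, $e_3=E_3/\sqrt2$. Let $s_a$ be the generator
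$e_a\times(\cdot)$ of rotations of frame indices. On frame components
\[
 \nabla_{1,2}=E_{1,2}+s_{1,2}/\sqrt2,\qquad \nabla_3=E_3/\sqrt2,\qquad
 \Lie_Z=E_3+s_3 .
\]
In the second term of \eqref{M} the connection terms cancel and
$h_{3i}E_3h_{3i}$ integrates to zero. The rest gives
\[
 4\int h_{3i}(\dv h)_i\,dA_0=\langle s_2h,E_1h\rangle-\langle s_1h,E_2h\rangle .
\]
On the subspace where $S_3=is_3$ has the eigenvalue $q\in\{0,\pm1,\pm2\}$, the
forms $|s_1h|^2+|s_2h|^2$, $h_{3i}h_{3i}$ and $R_{ikjl}h_{ij}h_{kl}$ equal
$|h|^2$ times $6-q^2$, $(4-q^2)/6$ and $(2q^2-5)/6$ respectively. With
$t_1=(s_1+s_2)/\sqrt2$, $t_2=(s_2-s_1)/\sqrt2$ and $t_3=s_3$ it follows that
\[
 \langle h,Mh\rangle=\|(E_1+t_1)h\|^2+\|(E_2+t_2)h\|^2
 +\tfrac12\|E_3h\|^2-\tfrac12\|s_3h\|^2 .
\]
The $t_a$ are rotated $s_a$, so $T_a=i(E_a+t_a)$ are angular momentum operators,
with $T_3=i\Lie_Z$. On the eigenspace $T_3=m$ we have $iE_3=m-S_3$ and
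$T^2\ge m^2+|m|$. Thus
\begin{equation}
 M=T^2-\tfrac12m^2-mS_3\ \ge\ \tfrac12m^2-|m| .
 \label{spec}
\end{equation}

Let $b<1$. The form $G$ does not mix different $m$. For one component put
$r=\|h\|$, $z=\tan y$, $c=\cos2y$ and $y_0=\arctan b<\pi/4$, so that
$r(y_0)=0$. We complete the square in the first two terms of \eqref{G}. Since
$\Lie_Z$ is antisymmetric, $\|h'+z(1+z^2)^{-1}\Lie_Zh\|\ge|r'|$, and
\[
 G\ge\int_0^{y_0}\Big[r_y^2+\frac{m^2c-2|m|}{1+c}\,r^2\Big]dy
 \ge\int_0^{y_0}\Big[r_y^2-\frac{r^2}{c^2}\Big]dy .
\]
Here we used $m^2c-2|m|\ge-1/c$. Integration by parts gives
\[
 0\le\int_0^{y_0}(r_y+r\tan2y)^2dy
 =\int_0^{y_0}\left[r_y^2-(1+c^{-2})r^2\right]dy .
\]
Consequently $G\ge\int r^2dy\ge\frac12\int\|h\|^2d\lambda$ for every $m$.

The part of \eqref{G} quadratic in derivatives is
$(1+z^2)|h'|^2+2\sqrt2\,z\,h'\cdot\nabla_3h+|\nabla h|^2$. It is positive
definite exactly for $z<1$. So $G$ is also bounded below by a positive multiple
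of $\int(\|h'\|^2+\|\nabla h\|^2)d\lambda$ minus $C\int\|h\|^2d\lambda$.
Combining the two bounds we get
\begin{equation}
 G(h)\ge\kappa\int_0^b\left(\|h\|^2+\|\nabla h\|^2+\|h'\|^2\right)d\lambda ,
 \label{coer}
\end{equation}
with $\kappa>0$ locally uniform in $b<1$.

If the data are invariant under $Z$, so are the development and both fronts.
Then $\Lie_Zh=0$, $M=T^2\ge0$ and $G\ge\int\|h'\|^2d\lambda$. Since $h=0$ at
$\lambda=0$, the same argument gives \eqref{coer} for every $b$.

\subsection{End of the proof}

We have $\|d\rho\|^2-\langle d\rho,V\rangle\ge\frac12\|d\rho\|^2-\frac12\|V\|^2$.
By \eqref{coer} we can fix $\mu$ so small that
$4\mu\int\|V\|^2d\lambda\le\frac12G$. The left side of \eqref{main} is then at
least a fixed multiple of $\sum\mathcal N$. For small $\delta$ this forces
$h=\rho=0$ on both fronts, and \eqref{ray}--\eqref{cross} give
$\gamma=\gamma_0$, $\Theta=\uT=0$, $X=\sigma_3$.

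On $S$ the sum of the two normal connections is $d\beta$, where $-e^\beta$ is the
scalar product of the two generators. Each connection is dual to a Killing vector
of $S$, so $\beta$ is harmonic and hence constant. The two fronts therefore carry
the same characteristic data as two null hypersurfaces meeting in a cross section
of \eqref{tube}. By uniqueness for the characteristic and Cauchy problems
\cite{ren} their past domain of dependence is locally isometric to the tube. It
contains $\Sigma_\ell$, and Theorem~\ref{t1} is proved.

\section{Long $\Delta$-string}

By a wave we now mean a smooth solution $w=(\delta g,\delta K)$ of the
constraints linearized at $D_0$.

\begin{theorem}\label{t2}
Let $\ell>\ell_*$, let $w_0$ be any wave supported in $\Sigma_{\ell_1}$ with
$\ell_1<\ell$, and fix $s$. There is a wave $w_1$, supported in
$U=\{\max(\ell_1,\ell_*)<|x|<\ell\}$, such that for all small $\varepsilon$
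there are smooth vacuum data $D_\varepsilon$, equal to $D_0$ outside
$\Sigma_\ell$, with
\[
 D_\varepsilon=D_0+\varepsilon(w_0+w_1)+O(\varepsilon^2)
 \quad\text{in }C^s(\Sigma_\ell).
\]
Instead of $D_0$ one may prescribe outside $\Sigma_\ell$ any vacuum data
$D^\pm_\varepsilon$ which are given on $\pm x>\ell_2$, for some $0<\ell_2<\ell$,
and differ from $D_0$ by $O(\varepsilon^3)$ in $C^\infty$ on compact sets.
\end{theorem}

Let $\Phi=(\mathcal C,P)$ be the constraint map, with
$2\mathcal C=R_g-|K|^2+(\operatorname{tr}K)^2$ and
$P=\dv K-d\operatorname{tr}K$. For $\xi\in\mathcal K$ with tangential part
$\xi^\parallel$ put
$(\xi,\Phi)=\int_{\Sigma_\ell}[N\mathcal C+P(\xi^\parallel)]$. The kernel of the
adjoint of the linearized constraint map is $\mathcal K$ \cite{mon}. Hence for a
wave $w$ and a tensor $\tilde w$ which vanish to all orders at $x=\pm\ell$,
\begin{equation}
 \left(\xi,\Phi(D_0+\varepsilon w+\varepsilon^2\tilde w)\right)
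 =-\varepsilon^2Q_\xi(w)+O(\varepsilon^3),
 \label{taub}
\end{equation}
where the quadratic form $Q_\xi$ (the Taub charge) does not depend on
$\tilde w$. We regard $Q(w)$ as an element of the dual space $\mathcal K^*$.

We use the following gluing theorem (Ref.~\cite{cs} in three dimensions,
Refs.~\cite{cd,ch} in any dimension). Fix $s$ and a compact subset of
$\Sigma_\ell$, and take $s'$ large. Let $D$ be smooth and $C^{s'}$-close to
$D_0$, with $\Phi(D)$ supported in that subset. Then there is a smooth correction
$\hat w$, continuous in $D$ and extending smoothly by zero outside
$\Sigma_\ell$, with $\|\hat w\|_{C^s}\le C\|\Phi(D)\|_{C^{s'}}$. It has the
property that $\Phi(D+\hat w)=0$ as soon as $(\xi,\Phi(D+\hat w))=0$ for all
$\xi\in\mathcal K$. So our task is to cancel seven charges.

For this we use the modes which saturate \eqref{spec}. Let $m\ge2$ be an integer
and
\[
 \mathcal Y=\Psi\,(e_1+ie_2)\otimes(e_1+ie_2),\qquad
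 (E_1+iE_2)\Psi=0,\quad iE_3\Psi=(m-2)\Psi ,
\]
with $\|\mathcal Y\|^2=2$. This tensor is traceless and divergence free, and
\[
 \mathcal Y(Z,\cdot)=0,\qquad i\Lie_Z\mathcal Y=m\mathcal Y,\qquad
 M\mathcal Y=(\tfrac12m^2-m)\mathcal Y .
\]
The functions $\Psi$ form the spin $m-2$ representation of the right-invariant
vectors $W$. We identify $su(2)$ with $\mathbb R^3$ and take the highest weight
vector along a unit vector $\mathbf n$. The mean value of $i\Lie_W$ is then
$(m-2)\,W\cdot\mathbf n$.

Let $h(x)$ and $\pi(x)$ be real parts of $x$-dependent multiples of
$\mathcal Y$. Take $g=dx^2+\gamma$ with $\gamma=\gamma_0e^h$, and
$K=K_0+\frac12\pi$, with $\pi$ made $\gamma$-traceless by a second order change.
The constraints become
\[
 2\mathcal C=R_\gamma-1-\tfrac14|\partial_x\gamma|^2-\tfrac14|\pi|^2,\quad
 P_x=-\tfrac14\pi\cdot\partial_x\gamma,\quad P_i=\tfrac12(\dv_\gamma\pi)_i .
\]
They vanish to first order, so we have a wave for arbitrary profiles. To second
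order \eqref{EH} gives $\int(R_\gamma-1)dA=-\frac14\langle h,Mh\rangle$, and
therefore
\begin{multline}
 8Q_\xi=\int\Big[N\left(\|\pi\|^2+\|\partial_xh\|^2+\langle h,Mh\rangle\right)\\
 +2\langle\pi,\,c_3\partial_xh+v\Lie_Zh+\Lie_Wh\rangle\Big]dx .
\end{multline}
Choose a real function $\zeta(x)$ supported in $U$, real numbers $\omega,\nu$,
and
\[
 h=m^{-1}\operatorname{Re}(\zeta e^{-im\nu x}\mathcal Y),\qquad
 \pi=\operatorname{Re}(-i\omega\zeta e^{-im\nu x}\mathcal Y).
\]
As $m\to\infty$,
\begin{equation}
 8Q_\xi\to\int\zeta^2\Big[N\left(\omega^2+\nu^2+\tfrac12\right)
 +2\omega\left(c_3\nu+v+W\cdot\mathbf n\right)\Big]dx .
 \label{lim}
\end{equation}

We claim that for each $\xi\ne0$ this limit is negative for some
$\zeta,\omega,\nu,\mathbf n$. Otherwise the square bracket is nonnegative on $U$
for all $\omega,\nu,\mathbf n$. Putting $\nu=0$ and averaging over
$\pm\mathbf n$ we find $N\ge\sqrt2|v|$ on $U$. For $x>0$ in $U$,
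Eq.~\eqref{kid} gives
\[
 2c_1\cosh x=N(x)+N(-x)\ge\sqrt2\,|v(x)-v(-x)|=2\sqrt2\,|c_1|\sinh x .
\]
Since $x>\ell_*$ we have $\sqrt2\sinh x>\cosh x$, and so $c_1=0$. Then $N\ge0$
at $\pm x$ gives $c_2=0$. The bracket is now linear in $\omega$ and must vanish,
whence $c_3=c_4=0$ and $W=0$. This proves the claim.

The convex cone generated by the limits \eqref{lim} thus lies in no closed
half-space, so it is the whole of $\mathcal K^*$. We select finitely many limits
whose convex hull contains $0$ in its interior. This property is stable, so it
holds for the charges of actual waves $w^{(i)}$ with large and pairwise different
$m_i$. Every $Q_\xi$ is invariant under the flow of $Z$, so there are no cross
terms between these waves. There are none with $w_0$, because the supports are
disjoint. Hence
\[
 w(a)=w_0+\sum_i\sqrt{a_i}\,w^{(i)},\qquad
 Q(w(a))=Q(w_0)+\sum_ia_iQ(w^{(i)}) .
\]
Some combination of the $Q(w^{(i)})$ with all coefficients positive is zero, and
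they span $\mathcal K^*$. So $Q(w(a^*))=0$ for some $a^*$ with all $a_i^*>0$. We
restrict $a$ to a 7-dimensional affine subspace through $a^*$ on which
$a\mapsto Q(w(a))$ is bijective.

Now apply the gluing theorem to $D=D_0+\varepsilon w(a)$. If $D^\pm_\varepsilon$
are prescribed, first join them to $D$ by a cutoff near $x=\pm\ell$; this changes
$D$ by $O(\varepsilon^3)$. We have $\Phi(D)=O(\varepsilon^2)$ and thus
$\hat w=O(\varepsilon^2)$. By \eqref{taub} the remaining seven equations are
\[
 Q(w(a))+O(\varepsilon)=0 ,
\]
with an error continuous in $a$ and uniform near $a^*$. Brouwer's theorem gives
a solution $a=a^*+O(\varepsilon)$. This proves Theorem~\ref{t2}, with
$w_1=w(a^*)-w_0$.

Let $w_0$ be the data of \eqref{wave} for a nonzero pulse $f$ in
$\Sigma_{\ell_1}$. By \eqref{kre} the Kretschmann scalar of $D_\varepsilon$ is
$-6+24\varepsilon fY+O(\varepsilon^2)$ there. It is not constant, so
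$D_\varepsilon$ is not trivial. Therefore the length $2\ell_*$ is sharp in both
theorems.

We give two applications. The first is \emph{a pulse crossing any given length of
the string}. Fix $y_1<\pi/2$, and let $f=f(t-y)$ be any smooth profile supported
in $|t-y|\le\tau$, where $\tau+y_1<\pi/2$. A boost of $AdS_2$ multiplies
$\tan\frac{t-y}2$ and $\tan\frac{t+y}2$ by reciprocal factors. As
$\tan\frac\tau2\tan(\frac\tau2+y_1)<1$, a suitable boost takes the region
$|t-y|\le\tau$, $|y|\le y_1$ into the domain of dependence of a finite segment
$\Sigma_{\ell_1}$. We apply Theorem~\ref{t2} there. The wave $w_1$ does not enter
this domain. By smooth dependence on the data, the exact solution in it is, in a
suitable gauge, the tube plus $\varepsilon$ times the wave \eqref{wave} plus
$O(\varepsilon^2)$. The proper length crossed is
$2\operatorname{arsinh}\tan y_1$, which is arbitrarily large.

The second is \emph{the attachment to two Universes}, pictured in
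Ref.~\cite{dzh}. The extremal black hole with equal electric and magnetic charges
has the vacuum data
\[
 g=dx^2+\varrho^2(\sigma_1^2+\sigma_2^2)+2\sigma_3^2,\qquad
 K=\varrho^{-2}K_0,\qquad d\varrho/dx=1-1/\varrho ,
\]
with $\varrho>1$. For $x\to-\infty$ they tend to $D_0$ exponentially. After a
shift of $x$ they can serve as $D^+_\varepsilon$, with $D^-_\varepsilon=D_0$ and
$w_0=0$. Doing the same at the other end by reflection, we obtain smooth vacuum
data in which an exact tube of any length joins two exact black hole exteriors.

\section{The comparison with the linear theory}

In the linear theory a packet such as \eqref{wave} can be placed on any segment,
however short, and no special length appears. This is the picture of
Ref.~\cite{dzh}, and it is also true of an ordinary string. The difference arises
at second order, through the constraints. The packet \eqref{wave} does not depend
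on $\chi$. By the second part of Theorem~\ref{t1}, no family of small
$\chi$-independent vacuum data with undisturbed ends is tangent to it. Thus the
4D equations \eqref{kk} cannot realize such a wave, while the full 5D equations
can.

Our calculation is consistent with the known linear spectrum. For $m=0$,
Eq.~\eqref{spec} gives the eigenvalues $j(j+1)$ with integer $j$. Read as squared
masses on $AdS_2$ they give integer conformal weights, as found in
Ref.~\cite{dr}. The eigenvalue zero has multiplicity five, which is the number of
harmonics $Y$ in \eqref{wave}. For large $m$ the least ratio of squared mass to
squared charge tends to $\frac12$. This is the origin of the condition
$\tanh^2\ell_*=\frac12$.

\section{Discussion and conclusions}

The $\Delta$-string does carry electromagnetic waves when the back reaction is
included exactly. For the rest of the string to stay undisturbed, a small wave
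must be accompanied by modes with momentum along the 5th dimension, and the
perturbed segment cannot be shorter than $L_*$. Physically, the segment has to
reach both components of the ergoregion $|x|>\ell_*$, where these modes can
cancel the positive energy of the wave.

Three limits of the result should be noted. The borderline length $L=L_*$ is not
decided. Theorem~\ref{t1} concerns small deformations only. Finally, the
solutions of Theorem~\ref{t2} are controlled on compact parts of the domain of
dependence of the initial slice. We impose no boundary conditions at
$x=\pm\infty$ at later times, so there is no conflict with
Refs.~\cite{mms,gg,ahmr,drs}, which require the asymptotics to persist. For the
same reason we do not claim that a signal passes from one of the attached
Universes into the other.

\end{document}
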